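# Maximal cliques are convex: a short proof of tight bounds for Euclidean and hyperbolic random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamaji bounded the number of maximal cliques in Euclidean and hyperbolic random geometric graphs, determining its logarithm up to a factor $n^{\varepsilon}$. We give a short, self-contained proof of both theorems that also removes this factor. With high probability, the number is $\exp(\Theta(n^{1/3}))$ in the Euclidean model and $\exp(\Theta(n^{(3-\gamma)/6}))$ in the hyperbolic model. The upper bounds hold because a maximal clique is determined by its convex hull, and random points span few convex polygons.

## 1. Introduction

In both models, $P=\{X_1,\dots,X_n\}$ is a set of independent, identically distributed points. Two points are adjacent when their distance is at most $R$. Let $\mathcal M$ be the number of maximal cliques.

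* **Euclidean model.** Fix $R\in(0,1)$. The points are uniform in $[-\frac12,\frac12]^2$. Put $N=n$.
* **Hyperbolic model** [6]. Fix $\gamma\in(2,3)$ and $C\in\mathbb R$, and put $\alpha=(\gamma-1)/2$ and $R=2\log n+C$. A point of the hyperbolic plane is chosen with independent polar coordinates $(t,\varphi)$, where $\varphi$ is uniform and $t$ has density $\alpha\sinh(\alpha t)/(\cosh(\alpha R)-1)$ on $[0,R]$. Put $N=n^{1-\alpha}=n^{(3-\gamma)/2}$.

Throughout, $n$ is large and constants depend only on the fixed parameters. We write $a\asymp b$ for $a=\Theta(b)$.

### Previous results

Yamaji [8, Theorems 1.1 and 1.2] proved that in each model there are constants $C_1,C_2>0$ such that, for every $\varepsilon>0$,
$$
\Pr\big[\exp(C_1N^{1/3})\le\mathcal M\le\exp(C_2N^{1/3}n^{\varepsilon})\big]\to1 .
$$
These are also the bounds recorded by Bläsius, Katzmann and Stegehuis [3], who study related models. I know of no later improvement and no other proof.

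Yamaji's upper bound uses a theorem of Farber, Hujter and Tuza [4] to reduce the problem to bounding the largest induced complement of a perfect matching. The proof shows that the non-edges of such a subgraph cross pairwise, sorts them by crossing angle, and confines their endpoints to small regions. The hyperbolic case needs its own trigonometric estimates and a further case analysis for the non-uniform density.

### What is new

**Theorem.** *In each model there are constants $c_1,c_2>0$ such that*
$$
\Pr\big[\mathcal M\ge \exp(c_1N^{1/3})\big]\to1
\qquad\text{and}\qquad
\mathbb E\,\mathcal M\le\exp(c_2N^{1/3}).
$$
*Hence, by Markov's inequality,*
$$
\Pr\big[\exp(c_1N^{1/3})\le\mathcal M\le\exp((c_2+1)N^{1/3})\big]\to1 .
$$

This implies both of Yamaji's theorems and shows that they hold with $\varepsilon=0$. The upper bound is a first-moment count of convex polygons and uses none of the steps listed above. The whole proof (Sections 2–5) needs only calculus, the law of cosines, and the inequalities of Markov and Chebyshev.

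### Credit

The probability that uniform points in a parallelogram are in convex position was found exactly by Valtr [7]. We need only a crude bound, which we prove by the classical device of sorting edge vectors by direction. Balko, Scheucher and Valtr [1] counted the *islands* of a uniform random point set $P$, meaning the sets $K$ with $K=P\cap\operatorname{conv}K$, through their hull vertices. The coordinates in Section 2 are those of Gans [5]. Considering the neighbours of a vertex that lie closer to the origin is standard for hyperbolic graphs; see, for example, [2].

The new steps are the reduction from maximal cliques to islands and its use in the hyperbolic plane. For the lower bound we keep Yamaji's construction, but verify it for both models at once and without Poissonization.

## 2. Maximal cliques are convex

Draw the hyperbolic plane in $\mathbb R^2$ by placing the point with polar coordinates $(t,\varphi)$ at
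$$
x=\sinh t\,(\cos\varphi,\sin\varphi).
$$
From now on $P\subset\mathbb R^2$ in both models. Norms, areas, rectangles and convexity have their ordinary Euclidean meaning, and $\operatorname{dist}$ denotes the metric of the model.

In these coordinates the hyperbolic law of cosines reads
$$
\cosh\operatorname{dist}(x,y)=\sqrt{1+|x|^2}\,\sqrt{1+|y|^2}-x\cdot y. \tag{1}
$$
The right side is a convex function of $x$. So **in both models every ball $\{x:\operatorname{dist}(x,y)\le R\}$ is convex.**

Let $f$ be the density of $X_1$ on $\mathbb R^2$. In the hyperbolic model the Euclidean area element is $\sinh t\cosh t\,dt\,d\varphi$. Therefore $f=0$ for $t>R$, and uniformly for $0<t\le R$,
$$
nf(x)=\frac{n\,\alpha\sinh(\alpha t)}{2\pi(\cosh(\alpha R)-1)\sinh t\,\cosh t}\asymp n^{1-2\alpha}e^{(\alpha-2)t}. \tag{2}
$$
Here we used $\cosh(\alpha R)-1\asymp n^{2\alpha}$, $\ \sinh(\alpha t)/\sinh t\asymp e^{(\alpha-1)t}$ and $\cosh t\asymp e^t$.

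**Lemma 1.** *Every maximal clique $K$ satisfies $K=P\cap\operatorname{conv}K$. In particular, given $P$, it is determined by the vertices of its convex hull.*

*Proof.* Let $p\in P\cap\operatorname{conv}K$. For each $v\in K$, the ball of radius $R$ about $v$ is convex and contains $K$, so it contains $p$. Thus $K\cup\{p\}$ is a clique, and $p\in K$ by maximality. ∎

## 3. Random points span few convex polygons

A finite set is in *convex position* if each of its points is a vertex of its convex hull. We include the empty set. This property passes to subsets.

**Lemma 2.** *Let $P$ consist of $n$ independent points with density $f$ on $\mathbb R^2$. Let $A_1,\dots,A_J$ be disjoint Borel sets. Suppose that each $A_j$ lies in a rectangle $Q_j$ and that $nf\le m_j/\operatorname{area}(Q_j)$ on $A_j$. Then the expected number of subsets of $P\cap\bigcup_jA_j$ in convex position is at most*
$$
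\exp\Big(11\sum_j m_j^{1/3}\Big).
$$

*Proof.* Let $q_k$ be the probability that $k$ independent uniform points in a rectangle are in convex position, so $q_0=1$. By affine invariance, $q_k$ does not depend on the rectangle. We first show that
$$
\frac{q_{k+1}}{(k+1)!}\le\frac{16^k}{(k!)^3}\qquad(k\ge0). \tag{3}
$$

List any $k+1$ points of $[0,1]^2$ in convex position as $p_0,\dots,p_k$, counterclockwise from the lowest point (the leftmost one, in case of a tie). The left side of (3) is the volume of the set of all such lists. Make the volume-preserving change of variables to $p_0\in[0,1]^2$ and the edge vectors $(a_i,b_i)=p_i-p_{i-1}$, $1\le i\le k$.

Around a convex polygon, each coordinate rises once and falls once. Hence
$$
\sum_i|a_i|\le2\qquad\text{and}\qquad\sum_i|b_i|\le2 .
$$
These inequalities define a product of two $\ell^1$-balls. It has volume $(4^k/k!)^2$ and is invariant under permuting the $k$ vectors. The edge vectors must also have increasing arguments in $[0,2\pi)$, which leaves a fraction $1/k!$ of this volume. This proves (3).

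For $m\ge0$, it follows that
$$
F(m):=\sum_{k\ge0}\frac{q_km^k}{k!}
\le1+m\sum_{k\ge0}\frac{(16m)^k}{(k!)^3}
\le(1+m)\,e^{3(16m)^{1/3}}
\le e^{11m^{1/3}} .
$$
We used $\sum u_k^3\le(\sum u_k)^3$ for $u_k\ge0$, then $1+m\le e^{3m^{1/3}}$ and $3\cdot16^{1/3}<8$.

Now count the sets in convex position that have exactly $k_j$ points in $A_j$ for each $j$. There are at most $\prod_j n^{k_j}/k_j!$ ways to choose disjoint index sets $I_j\subseteq\{1,\dots,n\}$ of sizes $k_j$. By the density bound, the probability that the points indexed by $I_j$ lie in $A_j$ and are in convex position is at most $(m_j/n)^{k_j}q_{k_j}$. These events are independent for different $j$. Summing over $k_1,\dots,k_J$ bounds the expectation by $\prod_jF(m_j)$. ∎

## 4. The upper bound

**Euclidean model.** By Lemma 1, $\mathcal M$ is at most the number of subsets of $P$ in convex position. Lemma 2, with $A_1=Q_1$ the whole square and $m_1=n$, gives
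$$
\mathbb E\,\mathcal M\le\exp(11n^{1/3}).
$$

**Hyperbolic model.** We first show that every clique lies in a strip. Let $v$ be a point of largest norm in a clique $K$. If $x\in K$ makes angle $\theta$ with $v$ at the origin, then by (1),
$$
\cosh R\ \ge\ |x||v|(1-\cos\theta)\ \ge\ \tfrac12|x|^2\sin^2\theta .
$$
So $K$ lies in the strip $W(v)$ of half-width $\sqrt{2\cosh R}=O(n)$ about the line through $0$ and $v$.

By Lemma 1, a maximal clique is determined by $v$ and its hull vertices other than $v$. Hence $\mathcal M\le\sum_{i=1}^nY_i$, where $Y_i$ is the number of subsets of $(P\setminus\{X_i\})\cap W(X_i)$ in convex position.

Condition on $X_i$. This fixes the strip and leaves the other $n-1$ points independent with density $f$. For each integer $0\le j\le R$, let $A_j$ be the part of the strip where $j\le t<j+1$. It lies in a rectangle with sides $O(e^j)$ and $O(\min\{e^j,n\})$. By (2), Lemma 2 applies to the other $n-1$ points with
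$$
m_j=O\Big(n^{1-2\alpha}e^{(\alpha-2)j}\cdot e^j\min\{e^j,n\}\Big)
=O\Big(N\min\big\{(e^j/n)^{\alpha},\ (n/e^j)^{1-\alpha}\big\}\Big).
$$
Since $0<\alpha<1$, the last minimum is at most $1$ and decays geometrically on both sides of $j=\log n$. Thus $\sum_jm_j^{1/3}=O(N^{1/3})$, uniformly in $X_i$. As $\log n=o(N^{1/3})$, we obtain
$$
\mathbb E\,\mathcal M\le n\exp\big(O(N^{1/3})\big)=\exp\big(O(N^{1/3})\big). \qquad ∎
$$

## 5. The lower bound

Following Yamaji, we place small cells just outside the circle of radius $R/2$ about the origin, so that only points in opposite cells are non-adjacent.

Put $S(t)=t$ in the Euclidean model and $S(t)=\sinh t$ in the hyperbolic model. In both, a point at distance $t$ from the origin has norm $S(t)$. Let $x,y$ be at distances $a,b$ from the origin, and let $\psi\in[0,\pi]$ be the angle between $x$ and $-y$. In half-angle form, both laws of cosines say that
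$$
S\Big(\frac{\operatorname{dist}(x,y)}2\Big)^2=S\Big(\frac{a+b}2\Big)^2-S(a)S(b)\sin^2\frac\psi2 . \tag{4}
$$
(In the hyperbolic case, apply $\cosh u=1+2\sinh^2(u/2)$ to the identity $\cosh\operatorname{dist}(x,y)=\cosh(a+b)-(1-\cos\psi)\sinh a\sinh b$.)

Let $k$ be a large integer, $\delta=\pi/(6k)$ and $\sigma=S(R/2)$. For $0\le i<2k$ define the cell
$$
U_i=\big\{x:\ 1+\delta^2\le|x|^2/\sigma^2\le1+2\delta^2,\quad 6i\delta\le\arg x\le(6i+1)\delta\big\}.
$$
These cells form $k$ *opposite pairs* $U_i$, $U_{i+k}=-U_i$.

**Adjacency.** Let $x$ and $y$ lie in cells. Since $S$ is increasing, both $S(\frac{a+b}2)^2$ and $S(a)S(b)$ lie between $(1+\delta^2)\sigma^2$ and $(1+2\delta^2)\sigma^2$.

* If the cells are opposite, then $\psi\le\delta$. So (4) is at least $\big(1+\delta^2-(1+2\delta^2)\delta^2/4\big)\sigma^2>\sigma^2$.
* Otherwise $\psi\ge5\delta$, and $\sin(\psi/2)\ge\psi/\pi\ge5\delta/\pi$. So (4) is at most $\big(1+2\delta^2-25\delta^2/\pi^2\big)\sigma^2<\sigma^2$.

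Thus $\operatorname{dist}(x,y)>R$ exactly when the two cells are opposite.

**Most cells are occupied.** Each cell has area $\sigma^2\delta^3/2$. In the Euclidean model $\sigma=R/2<1/2$, so the cells lie inside the square when $k$ is large. In the hyperbolic model $\sigma\asymp n$, so on the cells $t=\log n+O(1)<R$, and (2) gives $nf\asymp n^{-1-\alpha}$. In both models, therefore, all cells have the same probability $p$, and
$$
np\asymp N/k^3 .
$$
Choose $k=\lfloor cN^{1/3}\rfloor$, with the constant $c>0$ so small that $np\ge2$.

Let $Z$ be the number of empty cells. Then $\mathbb EZ=2k(1-p)^n\le2ke^{-2}<k/3$. Two given cells are both empty with probability $(1-2p)^n\le(1-p)^{2n}$, so the covariances are nonpositive and $\operatorname{Var}Z\le\mathbb EZ$. By Chebyshev's inequality,
$$
\Pr[Z\ge k/2]\le\frac{k/3}{(k/6)^2}=\frac{12}k\to0 .
$$

**Many maximal cliques.** If $Z<k/2$, then at least $k/2$ opposite pairs have both cells occupied. Fix one point of $P$ in each of these cells. Every way of selecting one of the two points from each pair gives a clique. The union of two different selections contains a non-adjacent pair, so different selections extend to different maximal cliques. Hence, with probability tending to $1$,
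$$
\mathcal M\ge2^{k/2}\ge\exp(c_1N^{1/3}).
$$
This completes the proof of the theorem. ∎

## 6. A by-product: higher dimensions

Yamaji [8, Section 4] asks for a generalization to higher dimensions. In the Euclidean case this follows from the arguments above and one published result, which is used only here.

**Corollary.** *Fix $d\ge2$ and $R\in(0,1)$. Take $n$ independent uniform points in $[-\frac12,\frac12]^d$ and join those at Euclidean distance at most $R$. With probability tending to $1$,*
$$
\mathcal M=\exp\big(\Theta(n^{(d-1)/(d+1)})\big).
$$

*Proof.* Balko, Scheucher and Valtr [1] proved that $n$ independent uniform points in a convex body of volume $1$ in $\mathbb R^d$ have $2^{\Theta(n^{(d-1)/(d+1)})}$ islands in expectation. Lemma 1 holds in $\mathbb R^d$ with the same proof, so Markov's inequality gives the upper bound.

For the lower bound, take a maximal family of lines through the origin with pairwise angles at least $6\delta$, and let $k$ be its size. The caps of angular radius $6\delta$ about the $2k$ unit vectors on these lines cover the sphere, so $k=\Omega(\delta^{1-d})$.

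To each of these unit vectors assign the cell of points $x$ whose direction is within angle $\delta/2$ of it and which satisfy $1+\delta^2\le4|x|^2/R^2\le1+2\delta^2$. As before, $\psi\le\delta$ for opposite cells and $\psi\ge5\delta$ otherwise. For small $\delta$ the cells lie in the cube and have a common volume $p\asymp\delta^{d+1}$.

Take $\delta=Ln^{-1/(d+1)}$, with the constant $L$ so large that $np\ge2$. Then $k=\Omega(n^{(d-1)/(d+1)})$, and the argument of Section 5 gives $\mathcal M\ge2^{k/2}$ with probability at least $1-12/k$. ∎
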